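\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\bX}{\mathbf X}
\newcommand{\op}{\mathsf{op}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Variable Selection in\\ Function-on-Scalar Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a time-varying effect must be for its predictor to be identified in high-dimensional function-on-scalar regression. With $N$ subjects, $M$ random visits per subject, $I$ predictors and coefficient functions of smoothness $\tau$, the minimax threshold for the squared norm of an effect is of order
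\[
\frac{\log I}{N}+\Big(\frac{\sqrt{\log I}}{NM}\Big)^{4\tau/(4\tau+1)} .
\]
A stepwise search attains it in polynomial time for correlated Gaussian predictors with unknown covariance, without knowing $\tau$ or the number of active predictors. It does so even when the true submodel has more coefficients than there are observations. A version for fixed genotype designs is also given. For responses in a Hilbert space we find the threshold for every noise covariance and every fixed design with bounded sparse condition number. It does not involve the trace of the noise covariance, whereas the function-on-scalar LASSO pays for the trace at every value of its penalty.
\end{abstract}

\section{Introduction}

The first purpose of a genome-wide association study (GWAS) is to produce a list of genetic variants that affect a phenotype. When the phenotype is followed over time, a natural model is
\begin{equation}\label{e:model}
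Y_n(t)=\sum_{i=1}^I X_{ni}\beta_i^\star(t)+\varepsilon_n(t),\qquad n=1,\dots,N,
\end{equation}
and the list one wants is $S_0=\{i:\beta_i^\star\ne0\}$. We write $I_0=|S_0|$ and $L=\log I$, and assume $I\ge64$ throughout.

Barber, Reimherr and Schill (2016) introduced the function-on-scalar LASSO (FS-LASSO) for this model. They bounded its estimation error both for \emph{sparse} data, with a few noisy visits per subject, and for \emph{dense} data, with whole curves. Their simulations showed something that these bounds do not explain: with ten visits, tools for dense data selected variables as well as tools for sparse data, although they estimated less accurately. They also noted that the boundary between the two regimes was not settled.

This paper finds the limits of selection itself. It is well known that detecting one function is easier than estimating it. The difficulty is to keep this advantage when the predictors are correlated. A variant can then be imitated or masked by its neighbors, and the usual remedy is to estimate their effects and subtract them. At the signal strengths considered here those effects cannot be estimated. We show that it is enough to compare submodels through an estimate of their explained variance that is free of noise bias, and that this criterion has no spurious local optima.

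Our contributions are the following. First, we find the minimax selection threshold for every number of visits, and attain it by a polynomial-time procedure that adapts to smoothness and sparsity. Second, we locate the sparse/dense boundary for selection at
\[
M\asymp L^{-1/2}(N/L)^{1/(4\tau)},
\]
far below the boundary $N^{1/(2\tau)}$ for estimation. Our procedure turns each subject's visits into a curve and then treats the curves as fully observed. So a dense-type method is optimal for selection at every $M$, in line with the simulations just described. Third, for Hilbert space responses and fixed designs we obtain matching bounds for every noise covariance. These include ordinary linear models with grouped predictors. Finally, we show that the FS-LASSO misses this threshold by a factor that can grow like the square root of the effective dimension of the noise.

\paragraph{Related literature}
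Selection by group penalties is studied by Wei, Huang and Li (2011), Lounici et al.\ (2011), Obozinski, Wainwright and Jordan (2011) and Fan and Reimherr (2017). For correlated designs, the guarantees of this kind that we know require each effect to exceed its estimation error. Klopp and Pensky (2015) and Law and Ritov (2021) give estimation rates in high-dimensional varying coefficient models. Transitions from sparse to dense sampling have been found for various estimation problems; see Cai and Yuan (2011), Zhang and Wang (2016), Gupta and Sriperumbudur (2026) and Yan and Yao (2026).

The exponent $4\tau/(4\tau+1)$ comes from nonparametric testing (Ingster and Suslina, 2003), and our lower bounds use the standard constructions of that field. Selection at testing rates is known in white noise and normal means models, where variables can be examined separately (Kolar, Lafferty and Wasserman, 2011; Ingster and Stepanova, 2014; Butucea and Stepanova, 2017); see also Comminges and Dalalyan (2012). The closest work is that of Wahl (2014), who compares bias-corrected projection norms in additive models with dependent covariates by searching over all subsets. We know of no earlier polynomial-time method that reaches the testing rate under general unknown correlation.

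Several ingredients are borrowed. Forward--backward search with a decreasing threshold is due to Zhang (2011). Summing the one-step gains of the missing variables is the idea behind the submodularity ratio of Das and Kempe (2011). Counting submodels by their distance from the truth follows Wainwright (2009). Sample splitting for quadratic functionals goes back to Bickel and Ritov (1988), and transforming the response under a Gaussian design to Brillinger (1983). That histograms suffice for testing at any smoothness is discussed by Arias-Castro, Pelletier and Saligrama (2018).

\paragraph{Outline}
Section~\ref{s:sparse} treats randomly timed visits and Section~\ref{s:dense} treats Hilbert space responses. Section~\ref{s:comp} explains why the search succeeds and bounds its cost. Section~\ref{s:conc} concludes. All proofs are in the Appendix.

\section{The Sparse Setting}\label{s:sparse}

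Let $W^{\tau}$ be the $L^2$-Sobolev space of order $\tau$ on $[0,1]$. Unmarked norms of functions are $L^2$ norms.

\begin{assumption}\label{a:sparse}
We have $N\le I$, and for $n\le N$ and $m\le M$,
\[
Y_{nm}=X_n^\top\beta^\star(t_{nm})+\varepsilon_n(t_{nm})+\delta_{nm}.
\]
The $X_n$ are iid $N(0,\Sigma)$, the $t_{nm}$ are iid uniform on $[0,1]$, the $\varepsilon_n$ are iid measurable processes, and the $\delta_{nm}$ are iid. These four families are independent. Moreover $\E(Y_{nm}^2\mid t_{nm}=t)\le1$ for all $t$, and $\|\beta_i^\star\|_{W^\tau}\le R$ for all $i$, where $\tau>1/2$.
\end{assumption}

The bound on the second moment fixes the unit of measurement. The errors need not be Gaussian or centered, so an intercept function is allowed, and the process $\varepsilon_n$ may have any covariance. For the design we use the condition of Zhang and Huang (2008).

\begin{definition}[Sparse Riesz condition]
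A symmetric matrix satisfies $\SR(\kappa,r)$ if its principal submatrices of order at most $r$ have all their eigenvalues in $[1/\kappa,\kappa]$.
\end{definition}

All our procedures use the same search.

\begin{definition}[Stepwise search]
Let $F$ be a real function of subsets $T\subset\{1,\dots,I\}$. A \emph{move at level $\mu$} either adds an $i\notin T$ with $F(T\cup i)-F(T)>2\mu$, or deletes an $i\in T$ with $F(T)-F(T\setminus i)<\mu$. Let $j\ge0$ be the least integer such that $\emptyset$ admits no move at level $2^j\lambda$. Starting from $\emptyset$, $\Search(F,\lambda)$ passes through the levels $2^j\lambda,\dots,2\lambda,\lambda$. At each level it makes moves, in any order, until none is available. It returns the final set.
\end{definition}

To define the criterion, split the subjects into groups $0,1,2$ of size $N'=\lfloor N/3\rfloor$. Let $G$ be the average of $X_nX_n^\top$ over group $0$. Cut $[0,1]$ into $J$ equal bins, and let $\chi_t$ be the indicator function of the bin containing $t$. With $\psi(y)=\max(-1,\min(y/2,1))$, put
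\begin{equation}\label{e:scores}
c_i^{(j)}=\frac{J}{N'M}\sum_{n\in\text{group }j}\ \sum_{m=1}^M X_{ni}\,\psi(Y_{nm})\,\chi_{t_{nm}},\qquad j=1,2 .
\end{equation}
Matrices act on vectors of functions in the usual way, and inner products are summed over coordinates. Define
\begin{equation}\label{e:crit}
F_J(T)=\ip{c_T^{(1)}}{G_{TT}^{-1}c_T^{(2)}},\qquad
\lambda_J=C_1\Big(\frac LN+\frac{\sqrt{JL}}{NM}\Big).
\end{equation}
Let $\mathcal J$ be the set of powers of two in $[1,N/L]$, and let $T_J=\Search(F_J,\lambda_J)$. Call $T_J$ \emph{complete} if, for every $J'\in\mathcal J$, it admits no addition for $F_{J'}$ at level $\lambda_{J'}$. Our selector $\widehat S$ is any complete $T_J$ with $J\in\mathcal J$, and is empty if there is none.

\subsection{The selection threshold}

Set
\[
\rho_*=\frac LN+\Big(\frac{\sqrt L}{NM}\Big)^{4\tau/(4\tau+1)},
\]
and let $J_*$ be the largest power of two not exceeding $\rho_*^{-1/(2\tau)}$.

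\begin{theorem}\label{t:sparse}
There are constants $C_0,C_1,C_2$ depending only on $\kappa$, and $C_3$ depending only on $\kappa,\tau,R$, with the following property. Suppose that Assumption~\ref{a:sparse} holds, that $\Sigma$ satisfies $\SR(\kappa,C_0(I_0+1))$, and that $N\ge C_2(I_0+1)L$. Then with probability at least $1-1/I$:
\begin{itemize}
\item[(a)] if $\|\beta_i^\star\|^2\ge C_3\rho_*$ for all $i\in S_0$, then $\widehat S=S_0$;
\item[(b)] whatever the sizes of the effects,
\begin{equation}\label{e:hamming}
|T_{J_*}\triangle S_0|\le C_3\,\#\{i\in S_0:\|\beta_i^\star\|^2<C_3\rho_*\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:lower}
Let $L\le N\le I$ and $\Sigma=\Id$. Let $\varepsilon_n$ be a $N(0,1/4)$ random intercept, and let $\delta_{nm}\sim N(0,1/4)$. There is $c=c(\tau,R)>0$ such that the following holds whenever $0<\rho\le c\rho_*$ and $1\le I_0\le\min(I/2,c/\rho)$. Every selector errs with probability at least $1/2$ for some $\beta^\star$ that satisfies Assumption~\ref{a:sparse} and has exactly $I_0$ nonzero coordinates, each of squared norm $\rho$.
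\end{theorem}

\begin{remark}
Part (a) needs no separate sparsity assumption. The variance bound gives $\sum_i\|\beta_i^\star\|^2\le\kappa$. So if $I_0\ge1$ and $C_3\ge2\kappa C_2$, the hypothesis of (a) already implies $N\ge C_2(I_0+1)L$. The theorem thus covers every value of $I_0$ that is compatible with the signal strength.
\end{remark}

\begin{remark}
Suppose that the second term of $\rho_*$ dominates and that $NM\gg L^{2\tau+1}$. Then $\rho_*$ is much smaller than $(NM)^{-2\tau/(2\tau+1)}$, the risk of estimating a single function. Moreover $I_0$ may be of order $1/\rho_*$. In that case the true submodel has
\[
I_0J_*\asymp(NM/\sqrt L)^{(4\tau+2)/(4\tau+1)}\gg NM
\]
coefficients at the resolution needed to see the effects. It cannot be fitted by least squares, but it is identified exactly.
\end{remark}

\noindent{\bf Example:}
The two terms of $\rho_*$ are equal at $M=L^{-1/2}(N/L)^{1/(4\tau)}$. Further visits improve selection by at most a constant factor. For $\tau=2$ this boundary is below $N^{1/8}$, while the boundary for estimation is $N^{1/4}$. If $N\le L^{2\tau+1}$, one visit per subject already gives the optimal order. For instance, the Framingham cohort analyzed by Barber, Reimherr and Schill has $N=1924$ and $I\approx4.3\times10^6$. With $\tau=2$ the two expressions are about $0.5$ and $6.6$, although the theory fixes them only up to constants.

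\subsection{Fixed designs}

Genotypes are not Gaussian. The next result allows a deterministic bounded design, at the price of a logarithmic factor in the range of $I_0$.

\begin{assumption}\label{a:fixed}
The design $\bX$ is deterministic with entries in $[-2,2]$, $M$ is even, $NM\le I$, and $|Y_{nm}|\le1$. There are independent random curves $u_n$ with $\E u_n(t)=X_n^\top\beta^\star(t)$. Given these curves, the pairs $(t_{nm},Y_{nm})$ are independent, $t_{nm}$ is uniform, and $Y_{nm}$ has conditional mean $u_n(t_{nm})$ given $t_{nm}$. The smoothness condition of Assumption~\ref{a:sparse} holds.
\end{assumption}

Here we split the visits instead of the subjects. Let $G=\bX^\top\bX/N$. Let $c_i^{(1)}$ and $c_i^{(2)}$ be the averages of $JX_{ni}Y_{nm}\chi_{t_{nm}}$ over all subjects and over the first and last $M/2$ visits, respectively. Define $F_J$ by \eqref{e:crit}.

\begin{theorem}\label{t:fixed}
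Suppose that Assumption~\ref{a:fixed} holds, that $G$ satisfies $\SR(\kappa,C_0(I_0+1))$, and that $(I_0+1)L^4\rho_*\le1$. Then $T_{J_*}=\Search(F_{J_*},C_1\rho_*)$ satisfies \eqref{e:hamming} with probability at least $1-1/I$. The constants have the same dependence as in Theorem~\ref{t:sparse}. Conversely, for every such design, every selector errs with probability at least $1/2$ under some model satisfying Assumption~\ref{a:fixed} with one effect, of squared norm $c\rho_*$.
\end{theorem}

\section{The Dense Setting}\label{s:dense}

We now let the response take values in a real separable Hilbert space $\cH$. We also let each predictor be a block of $d$ columns, such as the variants in one gene. Model \eqref{e:model} has $d=1$. In the sparse Riesz condition, $r$ now counts blocks.

\begin{assumption}\label{a:dense}
We have $Y_n=\sum_iX_{ni}^\top\beta_i^\star+\varepsilon_n$, with deterministic $X_{ni}\in\R^d$ and $\beta_i^\star\in\cH^d$. The $\varepsilon_n$ are iid centered Gaussian elements of $\cH$. Their covariance operator $\mathcal C$ has eigenvalues $\Lambda=(\Lambda_1,\Lambda_2,\dots)\neq0$, in decreasing order.
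\end{assumption}

Let $G=\bX^\top\bX/N$, and let $\mathrm{RSS}(T)$ be the residual sum of squared norms from least squares on the blocks in $T$. Put
\[
F(T)=-\frac{\mathrm{RSS}(T)}{N-d|T|},\qquad
\rho_{\mathsf F}=\frac{\|\Lambda\|_2\sqrt{dL}+\|\Lambda\|_\infty L}{N}.
\]
Up to an affine change, $F$ is the adjusted $R^2$.

\begin{theorem}\label{t:dense}
There are positive constants $C_0,C_1,C_2,c$ depending only on $\kappa$ with the following property. Suppose that Assumption~\ref{a:dense} holds, that $G$ satisfies $\SR(\kappa,C_0(I_0+1))$, and that $N\ge C_0d(I_0+1)$.
\begin{itemize}
\item[(a)] For $\lambda\ge C_1\rho_{\mathsf F}$, with probability at least $1-1/I$, the set $\widehat S=\Search(F,\lambda)$ satisfies
\[
|\widehat S\triangle S_0|\le C_2\,\#\{i\in S_0:\|\beta_i^\star\|^2\le C_2\lambda\}.
\]
\item[(b)] If $0<\rho\le c\rho_{\mathsf F}$ and $1\le I_0\le I/2$, then every selector errs with probability at least $1/2$ for some $\beta^\star$ with $I_0$ nonzero blocks, each of squared norm $\rho$. This holds for the given design and the given $\mathcal C$, even if $\mathcal C$ is known.
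\end{itemize}
\end{theorem}

For $d=1$, the FS-LASSO minimizes $\frac12\sum_n\|Y_n-X_n^\top\beta\|^2+\lambda\sum_i\|\beta_i\|$. The penalty in Theorem 4 of Barber, Reimherr and Schill (2016) has
\[
\lambda^2/N^2\asymp\big(\|\Lambda\|_1+\|\Lambda\|_2\sqrt L+\|\Lambda\|_\infty L\big)/N .
\]
The selection threshold $\rho_{\mathsf F}$ is this expression without its first term. The FS-LASSO itself cannot dispense with that term.

\begin{theorem}\label{t:lasso}
Let Assumption~\ref{a:dense} hold with $d=1$, $G_{11}=G_{22}=G_{33}=1$, $G_{12}=1/2$ and $G_{13}=G_{23}=0$. There is $\beta^\star$ with $S_0=\{1,2\}$ and $\min_{i\in S_0}\|\beta_i^\star\|^2=4\|\Lambda\|_1/(9N)$ for which the following holds. With probability at least $1-3\exp(-c\|\Lambda\|_1/\|\Lambda\|_\infty)$, no FS-LASSO solution, for any $\lambda\ge0$, has support $S_0$. Here $c>0$ is an absolute constant.
\end{theorem}

The failure occurs even if every inactive column is orthogonal to the active ones, so irrepresentability conditions do not prevent it.

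\medskip\noindent{\bf Example:}
If $\mathcal C$ is a projection of rank $J$, as for $J$ independent outcomes, the FS-LASSO needs squared effects of order at least $J/N$. The threshold is $(\sqrt{JL}+L)/N$. Similarly, take $\cH=\R$, unit noise and blocks of size $d$. The threshold is then $(\sqrt{dL}+L)/N$, while the group LASSO guarantees of Lounici et al.\ (2011) need at least $(d+L)/N$.

\section{Computational Details}\label{s:comp}

For a set $T$ and weights $b_i\ge0$, write
\[
U=S_0\setminus T,\qquad V=T\setminus S_0,\qquad k=|U|+|V|,\qquad b=\sum_{i\in U}b_i .
\]
In our applications $b_i$ is the energy of the $i$th effect at the chosen resolution.

\begin{definition}
Let $K\ge1$ and $\eta>0$. A criterion $F$ is $(K,\eta)$-\emph{regular} if, whenever $|T|\le17K^2I_0+1$,
\begin{gather}
\sum_{i\in U}\{F(T\cup i)-F(T)\}\ge b/K-\eta k,\label{e:r1}\\
\sum_{i\in V}\{F(T)-F(T\setminus i)\}\le Kb+\eta k,\label{e:r2}\\
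-Kb-\eta k\le F(T)-F(S_0)\le\eta k.\label{e:r3}
\end{gather}
\end{definition}

A single increment of $F$ at a data-dependent set may be too noisy to be informative. Regularity asks only for control of sums of increments. These can be controlled because there are at most $I^k$ sets at distance $k$ from $S_0$, and the sums have centered noise of rank at most $k$.

\begin{lemma}\label{l:search}
Let $F$ be $(K,\eta)$-regular and let $\lambda\ge4K^2\eta$.
\begin{itemize}
\item[(i)] $\Search(F,\lambda)$ visits only sets of size at most $17K^2I_0$ and makes at most $41K^2I_0$ moves per level. Its output satisfies $k\le6K^2|U|$.
\item[(ii)] If $T$ satisfies $k\le6K^2|U|$ and admits no addition at level $\lambda$, then
\[
k\le12K^2\,\#\{i\in S_0:b_i\le8K\lambda\}.
\]
\item[(iii)] $S_0$ admits no addition at level $\lambda$.
\end{itemize}
\end{lemma}

Each move needs at most $I$ evaluations of $F$, and each evaluation is a linear solve of order at most $N$. The number of levels is at most $2+\log_2(1+\max_i|F(\{i\})-F(\emptyset)|/\lambda)$, which is $O(\log N)$ in Section~\ref{s:sparse} by \eqref{e:r3}. So on the events in our theorems the cost is linear in $I$ and polynomial in the remaining dimensions. Outside these events, a search may be abandoned if it meets a singular matrix or exceeds a polynomial budget.

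\section{Conclusion}\label{s:conc}

Selection in function-on-scalar regression is governed by testing rates, and these rates can be reached in polynomial time when the predictors are correlated. Selection therefore needs weaker effects and fewer visits than estimation. This supports the two-stage strategy suggested by Barber, Reimherr and Schill, in which dense tools select and sparse tools estimate.

Our thresholds are sharp in order but not in their constants, and the tuning requires a bound on $\kappa$. For fixed designs with random visits we assumed bounded outcomes and known $\tau$, and lost a logarithmic factor in the range of $I_0$. Theorem~\ref{t:lasso} concerns the support of the FS-LASSO itself, not thresholded or reweighted versions. We have not studied numerical performance.

\appendix

\section{Proofs for Section \ref{s:comp}}

\subsection{Proof of Lemma \ref{l:search}}

Let $\mu\ge\lambda$, and let $T$ lie in the range of sizes covered by regularity. If $T$ admits no addition at level $\mu$, then \eqref{e:r1} gives
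\begin{equation}\label{e:noadd}
b\le K(2\mu|U|+\eta k).
\end{equation}
If it also admits no deletion, then \eqref{e:r2} gives
\[
\mu|V|\le Kb+\eta k\le2K^2\mu|U|+\mu k/2,
\]
and hence $k\le6K^2|U|$. Whenever this last inequality and \eqref{e:noadd} both hold, we get $b\le4K\mu|U|$. At least half of the $i\in U$ then have $b_i\le8K\mu$. Since $k\le6K^2|U|$ forces $|T|\le7K^2I_0$, this proves (ii). Part (iii) is \eqref{e:r3} with $T=S_0\cup i$.

For (i) we use induction on the levels. Suppose that level $\mu$ starts from a set $T_0$ in the covered range that admits no move at level $2\mu$. By the above, $T_0$ has $k\le6K^2I_0$, $b\le8K\mu I_0$ and $|T_0|\le7K^2I_0$. Put $\Phi(T)=F(T)-\frac32\mu|T|$. For every $T$ in the covered range, \eqref{e:r3} gives
\[
\Phi(T_0)\ge F(S_0)-20K^2\mu I_0,\qquad
\Phi(T)\le F(S_0)+\tfrac14\mu I_0-\tfrac54\mu|T| .
\]
Each move raises $\Phi$ by more than $\mu/2$. So any iterate in the covered range has size at most $17K^2I_0$, and the next iterate is again in that range. The same two inequalities bound the number of moves by $41K^2I_0$. \qed

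\subsection{A sufficient condition for regularity}

Let $G$ be a symmetric matrix with $d\times d$ blocks. Let $c,c',B\in(\cH^d)^I$, where $B$ is supported on $S_0$, and put $b_i=\|B_i\|^2$. For a real $\omega$ consider
\[
F^\omega(T)=\ip{c_T}{G_{TT}^{-1}c'_T}-\omega|T|.
\]
Fix $T\ne S_0$, and suppose that the submatrix of $G$ on $S_0\cup T$ has eigenvalues in $[1/\kappa,\kappa]$. Put $O=S_0\cap T$ and $D=U\cup V$. Let $W$ be the $Id\times kd$ matrix whose rows in $D$ form the identity, whose rows in $O$ form $-G_{OO}^{-1}G_{OD}$, and whose other rows vanish. Let
\[
Q=W^\top GW,\qquad \widetilde Q=Q_{UU}-Q_{UV}Q_{VV}^{-1}Q_{VU}.
\]
Both are Schur complements, so their eigenvalues lie in $[1/\kappa,\kappa]$. Write $\operatorname{dg}$ for the block diagonal part of a matrix. Define four matrices by their action on $r=(r_U,r_V)$:
\begin{align*}
A_1r&=(\operatorname{dg}\widetilde Q)^{-1/2}(r_U-Q_{UV}Q_{VV}^{-1}r_V),& A_3r&=Q_{VV}^{-1/2}r_V,\\
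A_2r&=(\operatorname{dg}Q_{VV}^{-1})^{-1/2}Q_{VV}^{-1}r_V,& A_4r&=Q_{UU}^{-1/2}r_U.
\end{align*}
Let $P_l=WA_l^\top$, and let $n_l\le k$ be its number of column blocks. These matrices depend only on $G$, $T$ and $S_0$.

\begin{lemma}\label{l:algebra}
For each $l$, the matrix $P_l^\top GP_l$ has identity diagonal blocks and norm at most $\kappa^2$. Also $\|A_l\|_\op^2\le\kappa^3$, $\|P_l\|_\op^2\le\kappa^3$ and $\|P_l^\top GB\|^2\le\kappa^3b$. If for $l=1,\dots,4$
\begin{equation}\label{e:key}
\big|\ip{P_l^\top c}{P_l^\top c'}-\omega n_l-\|P_l^\top GB\|^2\big|\le\frac{b}{2\kappa^3}+\eta_0k,
\end{equation}
then $F^\omega$ satisfies \eqref{e:r1}--\eqref{e:r3} at $T$ with $K=2\kappa^3$ and $\eta=2\eta_0$.
\end{lemma}

\begin{proof}
The matrices $P_l^\top GP_l=A_lQA_l^\top$ are, in order, $\widetilde Q$ and $Q_{VV}^{-1}$ normalized by their diagonal blocks, and two identities. This gives the first claim and the bounds on $A_l$ and $P_l$. The columns of $W^\top G$ in $O$ vanish, so $h:=W^\top GB=Q_{DU}B_U$. Hence
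\[
\|A_lh\|^2\le\kappa^2\ip{B_U}{Q_{UU}B_U}\le\kappa^3b.
\]
Also,
\[
\|A_1h\|^2=\|(\operatorname{dg}\widetilde Q)^{-1/2}\widetilde QB_U\|^2\ge b/\kappa^3,\qquad
\|A_4h\|^2-\|A_3h\|^2=\ip{B_U}{\widetilde QB_U}\in[b/\kappa,\kappa b].
\]
By block inversion, the quantities $\ip{P_l^\top c}{P_l^\top c'}-\omega n_l$ are, in order, the sum in \eqref{e:r1}, the sum in \eqref{e:r2}, $F^\omega(T)-F^\omega(O)$ and $F^\omega(S_0)-F^\omega(O)$. Inserting \eqref{e:key} gives the result.
\end{proof}

Below, $P$ ranges over the matrices $P_l$ attached to all $T\ne S_0$ with $|S_0\cup T|\le\bar r:=C_0(I_0+1)$. The symbols $A,k,b$ refer to the same $T$ and $l$. At most $4I^k$ of these matrices have a given value of $k$. We take $C_0$ large enough to cover the range of sizes in the definition of regularity. Implicit constants depend only on $\kappa$ unless stated otherwise.

\section{Proofs for Section \ref{s:sparse}}

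We begin with three simple lemmas. Let $\Pi$ denote averaging over the $J$ bins.

\begin{lemma}\label{l:approx}
There is $C=C(\tau)$ such that $\|\beta-\Pi\beta\|\le\|\beta\|/10$ whenever $J^\tau\|\beta\|\ge C\|\beta\|_{W^\tau}$.
\end{lemma}

\begin{proof}
For $\tau\le1$, the Poincar\'e inequality on each bin gives $\|\beta-\Pi\beta\|\lesssim J^{-\tau}\|\beta\|_{W^\tau}$. For $\tau>1$, combine the case $\tau=1$ with the interpolation inequality $\|\beta\|_{W^1}\lesssim\|\beta\|^{1-1/\tau}\|\beta\|_{W^\tau}^{1/\tau}$. The constants here depend on $\tau$.
\end{proof}

\begin{lemma}\label{l:subg}
Let $Z(t)$, $t\in[0,1]$, be random vectors of dimension at most $k$ with $\E e^{\theta^\top Z(t)}\le e^{\nu^2|\theta|^2/2}$ for all $\theta$ and $t$. Then $\int|Z(t)|^2dt\le24\nu^2kL$ with probability at least $1-I^{-5k}$.
\end{lemma}

\begin{proof}
Averaging the hypothesis over $\theta\sim N(0,\Id/(2\nu^2))$ gives $\E e^{|Z(t)|^2/(4\nu^2)}\le2^{k/2}$. Apply Jensen's inequality in $t$, and then Markov's inequality.
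\end{proof}

\begin{lemma}\label{l:convex}
Let $(v_a,y_a)$ be independent pairs, where $v_a$ is an integrable random vector and $|y_a|\le1$. Let $g_a$ be iid standard normal, independent of the pairs. For every nonnegative convex function $\Phi$,
\[
\E\,\Phi\Big(\sum_a(y_av_a-\E y_av_a)\Big)\le\E\,\Phi\Big(\sqrt{2\pi}\sum_ag_av_a\Big).
\]
\end{lemma}

\begin{proof}
Symmetrization bounds the left side by $\E\Phi(2\sum\sigma_ay_av_a)$, with independent random signs $\sigma_a$. The expectation over the signs is convex in $(y_a)\in[-1,1]^{\#\{a\}}$ and takes the same value at every vertex. So we may set $y_a=1$. Finally write $g_a=\sigma_a|g_a|$ and apply Jensen's inequality, using $\E|g_a|=\sqrt{2/\pi}$.
\end{proof}

We also use the standard bound for independent standard normal vectors $g,g'$ and a matrix $H$:
\begin{equation}\label{e:chaos}
|g^\top Hg'|\lesssim\|H\|_{\mathsf F}\sqrt u+\|H\|_\op u\quad\text{with probability at least }1-2e^{-u}.
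\end{equation}
For a random variable $\Xi$ we write $\|\Xi\|_{(q)}=(\E|\Xi|^q)^{1/q}$.

\subsection{Proof of Theorem \ref{t:sparse}}

Fix $J\in\mathcal J$. We verify \eqref{e:key} with $\omega=0$ and with $2\kappa$ in place of $\kappa$.

\paragraph{Step 1: decomposing the scores.}
Let $g(t)=\frac12\mathbb P(|Y_{nm}|<2\mid t_{nm}=t)$. Markov's inequality gives $3/8\le g\le1/2$. Gaussian integration by parts gives
\[
\E\{X_n\psi(Y_{nm})\mid t_{nm}=t\}=g(t)\,\Sigma\beta^\star(t).
\]
Put $B_i=\Pi(g\beta_i^\star)$ and $b_i=\|B_i\|^2$. Then $B$ is supported on $S_0$. Since $\beta^\star(t)^\top\Sigma\beta^\star(t)\le1$, convexity gives $B(t)^\top\Sigma B(t)\le1$.

Let $u_n(t)=\E\{\psi(Y_{nm})\mid X_n,\varepsilon_n,t_{nm}=t\}$, so that $|u_n|\le1$. Write
\[
c^{(j)}=\Sigma B+\pi^{(j)}+\zeta^{(j)},\qquad
\pi^{(j)}=\frac1{N'}\sum_{n\in\text{group }j}X_n\,\Pi u_n-\Sigma B .
\]
The term $\pi^{(j)}$ is centered. Given all the $(X_n,\varepsilon_n)$, the term $\zeta^{(j)}$ is the sum of the independent terms in \eqref{e:scores}, each centered at its conditional mean.

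\paragraph{Step 2: the Gram matrix.}
Let $\epsilon\le1/2$ be a small constant depending on $\kappa$. Take $C_2$ large. The usual deviation bound for Wishart matrices and a union bound show that, with probability at least $1-I^{-2}$,
\begin{equation}\label{e:wishart}
(1-\epsilon)\Sigma_{EE}\preceq G_{EE}\preceq(1+\epsilon)\Sigma_{EE}\qquad\text{for all }|E|\le\bar r.
\end{equation}
On this event $G$ satisfies $\SR(2\kappa,\bar r)$, and $\|P^\top\Sigma P\|_\op\lesssim1$ for all $P$.

Fix $T$. Let $W^\circ$ and $Q^\circ$ be defined like $W$ and $Q$, with $\Sigma$ in place of $G$, and put $\Delta=W^\circ-W$. Then
\[
W^\top\Sigma B-W^\top GB=(Q^\circ-Q)_{DU}B_U-\Delta^\top\Sigma B .
\]
Schur complements preserve the order in \eqref{e:wishart}, so $\|Q^\circ-Q\|_\op\le\epsilon\kappa$.

The nonzero rows of $\Delta$ form the error of the least squares regression of $X_D$ on $X_O$ in group $0$. The residuals of the population regression are $N(0,Q^\circ)$ and independent of $X_O$. Hence, given the columns in $O$,
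\[
\Delta^\top\Sigma B(t)\sim N\big(0,\ Q^\circ\,v^\top G_{OO}^{-1}v/N'\big),\qquad v=(\Sigma B(t))_O .
\]
Now $v^\top\Sigma_{OO}^{-1}v\le B(t)^\top\Sigma B(t)\le1$. So on the event $G_{OO}\succeq\Sigma_{OO}/2$, which depends only on those columns, Lemma~\ref{l:subg} applies with $\nu^2=2\kappa/N'$. A union bound shows that, on \eqref{e:wishart} and outside an event of probability $2I^{-4}$,
\begin{equation}\label{e:mean}
\|P^\top\Sigma B-P^\top GB\|\lesssim\epsilon\sqrt b+\sqrt{kL/N}\qquad\text{for all }P.
\end{equation}
From now on we condition on group $0$ and assume \eqref{e:wishart}. The matrices $P$ are then fixed.

\paragraph{Step 3: variation between subjects.}
For a unit vector $\theta$, the variable $\theta^\top P^\top X_n\,\Pi u_n(t)$ is bounded in absolute value by that of a centered normal variable with variance $O(1)$. So $P^\top\pi^{(j)}(t)$ satisfies Lemma~\ref{l:subg} with $\nu^2\lesssim1/N$. Put $x_P^{(j)}=P^\top(\Sigma B+\pi^{(j)})$. Outside a further event of probability $10I^{-4}$, \eqref{e:mean} gives
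\begin{equation}\label{e:x}
\|x_P^{(j)}-P^\top GB\|\lesssim\epsilon\sqrt b+\sqrt{kL/N}\qquad\text{for all $P$ and }j=1,2.
\end{equation}

\paragraph{Step 4: variation between visits.}
Put $z_P^{(j)}=P^\top\zeta^{(j)}$. With the convention $0/0=0$, define
\[
\Xi_1=\max_P\frac{|\ip{x_P^{(2)}}{z_P^{(1)}}|}{\|x_P^{(2)}\|\sqrt{kL}},\qquad
\Xi_2=\max_P\frac{|\ip{x_P^{(1)}}{z_P^{(2)}}|}{\|x_P^{(1)}\|\sqrt{kL}},\qquad
\Xi_3=\max_P\frac{|\ip{z_P^{(1)}}{z_P^{(2)}}|}{k}.
\]
We claim that
\begin{equation}\label{e:xi}
\|\Xi_1\|_{(L)}+\|\Xi_2\|_{(L)}\lesssim\frac1{\sqrt{NM}},\qquad
\|\Xi_3\|_{(L)}\lesssim\frac{\sqrt{JL}+L}{NM}.
\end{equation}

Given group $2$, both $\Xi_1^L$ and $\Xi_3^L$ are convex functions of $\zeta^{(1)}$. Apply Lemma~\ref{l:convex} given the $(X_n,\varepsilon_n)$ of group $1$, with $y_a=\psi(Y_{nm})$. At the cost of a constant factor, it replaces $\zeta^{(1)}$ by
\[
\widetilde\zeta^{(1)}=\frac{J}{N'M}\sum_{n,m}g_{nm}X_n\chi_{t_{nm}} .
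\]
In the same way we replace $\zeta^{(2)}$ by $\widetilde\zeta^{(2)}$ in $\Xi_2$ and $\Xi_3$. The responses no longer appear in these sums.

For each group let $Z$ be the $N'\times J$ matrix whose $(n,a)$ entry is the sum of $g_{nm}$ over the visits of subject $n$ in bin $a$. Use the orthonormal basis of normalized bin indicators. Given $Z$, the array $\widetilde\zeta^{(j)}$ is centered Gaussian with covariance $\Sigma\otimes JZ^\top Z/(N'M)^2$. Put $\gamma_j=J\|Z\|_\op^2/(N'M)^2$.

Given the times, $Z$ has independent centered normal entries. Their variances are at most $M$ and sum to $M$ in each row. In column $a$ they sum to the number $N_a$ of visits in bin $a$. Theorem 3.1 of Bandeira and van Handel (2016) bounds the expected norm of such a matrix by a constant times $\sigma_1+\sigma_2+\sigma_*\sqrt{\log(2J)}$. Here $\sigma_1^2$ and $\sigma_2^2$ are the largest row and column sums of variances, and $\sigma_*^2$ is the largest variance. Combining this with Gaussian concentration, and with Bernstein's inequality for $\max_aN_a$, gives
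\[
\big\|\,\|Z\|_\op^2\big\|_{(L)}\lesssim NM/J+ML .
\]
Since $J\le N/L$, we obtain $\|\gamma_j\|_{(L)}\lesssim1/(NM)$.

Now condition on the two matrices $Z$. For fixed $x$, the variable $\ip{x}{P^\top\widetilde\zeta^{(j)}}$ is centered normal with variance at most a constant times $\gamma_j\|x\|^2$. The product $\ip{P^\top\widetilde\zeta^{(1)}}{P^\top\widetilde\zeta^{(2)}}$ has the form \eqref{e:chaos}, with $H$ of order at most $kJ$ and $\|H\|_\op\lesssim\sqrt{\gamma_1\gamma_2}$. Apply these tail bounds with $u=k(2L+v)$ and sum over $P$. With conditional probability at least $1-e^{-v}$ each, the three maxima after replacement are at most a constant times $1+v/L$ times
\[
\sqrt{\gamma_1},\qquad\sqrt{\gamma_2},\qquad\sqrt{\gamma_1\gamma_2}\,(\sqrt{JL}+L),
\]
respectively. Integrating over $v$, and then over $Z$, proves \eqref{e:xi}. By Markov's inequality, each $\Xi_l$ is at most $e^3\|\Xi_l\|_{(L)}$ outside an event of probability $I^{-3}$.

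\paragraph{Step 5: conclusion.}
Expand $\ip{P^\top c^{(1)}}{P^\top c^{(2)}}=\ip{x_P^{(1)}+z_P^{(1)}}{x_P^{(2)}+z_P^{(2)}}$. Use \eqref{e:x}, Step 4, the bound $\|P^\top GB\|^2\lesssim b$, and $\sqrt{bkL/N}\le\epsilon b+kL/(\epsilon N)$. This gives
\[
\big|\ip{P^\top c^{(1)}}{P^\top c^{(2)}}-\|P^\top GB\|^2\big|\lesssim\epsilon b+k\Big(\frac{L}{\epsilon N}+\frac{\sqrt{JL}}{NM}\Big).
\]
For $\epsilon$ small this is \eqref{e:key}. Take a union bound over the at most $I$ values of $J$, and let $C_1$ be large. With probability at least $1-5I^{-2}\ge1-1/I$, Lemma~\ref{l:search} then applies to every pair $(F_J,\lambda_J)$ with $K=16\kappa^3$.

For $C_2\ge8$ we have $\rho_*\le1$, so $1\le J_*\le(N/L)^{1/(2\tau)}\le N/L$. Also
\[
\frac{\sqrt{J_*L}}{NM}\le\rho_*^{-1/(4\tau)}\rho_*^{(4\tau+1)/(4\tau)}=\rho_*,
\]
so $\lambda_{J_*}\le2C_1\rho_*$. Suppose that $\|\beta_i^\star\|^2\ge C_3\rho_*$ with $C_3$ large. Lemma~\ref{l:approx} applies at $J=J_*$, and
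\[
\|B_i\|\ge\|\Pi(g\Pi\beta_i^\star)\|-\tfrac12\|\beta_i^\star-\Pi\beta_i^\star\|
\ge\big(\tfrac38\cdot\tfrac9{10}-\tfrac1{20}\big)\|\beta_i^\star\|\ge\tfrac14\|\beta_i^\star\| .
\]
Hence $b_i>8K\lambda_{J_*}$. Parts (i) and (ii) of Lemma~\ref{l:search} now give (b).

Under the hypothesis of (a) it follows that $T_{J_*}=S_0$, and this set is complete by part (iii). Let $T_J$ be any complete set. By part (i) for $F_J$, it satisfies $k\le6K^2|U|$. By part (ii) for $F_{J_*}$, it equals $S_0$. \qed

\subsection{Proof of Theorem \ref{t:lower}}\label{s:fano}

Fix $I_0-1$ active predictors with the constant coefficient $\sqrt\rho$. They can be revealed and their contribution subtracted. It remains to identify one of at least $I/2$ predictors. Let $\mathbb P_i$ be the law of the data when predictor $i$ has a coefficient drawn from a prior, and let $\mathbb P_0$ be the law with no further effect. Since $I\ge64$, Fano's inequality gives average error at least $1/2$ provided that $\mathrm{KL}(\mathbb P_i,\mathbb P_0)\le L/4$ for all $i$. We shall use
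\begin{equation}\label{e:cosh}
\mathrm{KL}\big(\tfrac12N(\mu,\Id)+\tfrac12N(-\mu,\Id),\,N(0,\Id)\big)\le\log\cosh|\mu|^2\le|\mu|^4/2,
\end{equation}
which follows by comparing with the $\chi^2$ divergence.

Suppose first that $\rho\le2cL/N$, and take $\beta_i^\star\equiv\sqrt\rho$. The data can be simulated from $\bX$ and the variables $X_{ni}\sqrt\rho+\varepsilon_n$. So the divergence is at most $2N\rho\le4cL$.

Otherwise $\rho\le2c(\sqrt L/(NM))^{4\tau/(4\tau+1)}$. Fix a smooth $\phi$ with compact support in $(0,1)$ and $\|\phi\|=1$. With independent random signs $\sigma_a$, take
\[
\beta_i^\star(t)=\sqrt\rho\sum_{a=1}^J\sigma_a\phi(Jt-a+1).
\]
This has squared norm $\rho$ and Sobolev norm $O(\sqrt\rho J^\tau)$. For small $c$ we may choose $J\asymp\rho^{-1/(2\tau)}$ so that the latter is at most $R$. Constants in this proof depend on $\tau$ and $R$.

Revealing the intercepts only increases the divergence. Given the design and the times, the bins are then independent. If subject $n$ has $N_{na}$ visits in bin $a$, \eqref{e:cosh} gives
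\[
\mathrm{KL}(\mathbb P_i,\mathbb P_0)\lesssim\rho^2\sum_{a=1}^J\E\Big(\sum_nX_{ni}^2N_{na}\Big)^2
\lesssim\rho^2\Big(\frac{(NM)^2}J+NM\Big)\lesssim c^2L .
\]
The last step uses $\tau>1/2$ and $\sqrt L\le NM$. In both cases $\E(Y_{nm}^2\mid t_{nm})\le\frac12+I_0\rho\|\phi\|_\infty^2\le1$ for small $c$. \qed

\subsection{Proof of Theorem \ref{t:fixed}}

Take $J=J_*$ and $B=\Pi\beta^\star$. As before, $y:=\sqrt{JL}/(NM)\le\rho_*$. Write
\[
c^{(j)}=GB+\pi+\zeta^{(j)},\qquad \pi=\frac1N\sum_nX_n(\Pi u_n-\E\Pi u_n).
\]
The matrices $P$ are deterministic. With $p_n=P^\top X_n$ we have $\sum_np_np_n^\top\preceq\kappa^2N\,\Id$ and $|p_n|^2\lesssim\bar r$. Hoeffding's lemma and Lemma~\ref{l:subg} give \eqref{e:x}, with $\epsilon=0$, for $x_P^{(1)}=x_P^{(2)}=P^\top(GB+\pi)$.

Condition on the curves $u_n$, and define $\Xi_1,\Xi_2,\Xi_3$ as in Step 4. The $\zeta^{(j)}$ are independent, and Lemma~\ref{l:convex} again replaces the responses by independent normal variables. Given the times, $P^\top\widetilde\zeta^{(j)}$ has independent Gaussian components in the $J$ bins, with covariances $4J(NM)^{-2}S_a^{(j)}$. Here $S_a^{(j)}$ is the sum of $p_np_n^\top$ over the visits of half $j$ in bin $a$. Let $\Theta$ be $\bar r$ plus the maximum of $\|S_a^{(j)}\|_\op$ over $a$, $j$ and $P$. We first show that
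\begin{equation}\label{e:theta}
\|\Theta\|_{(2L)}\lesssim NM/J+\bar rL^4 .
\end{equation}

The uniform Rudelson inequality of Rudelson and Vershynin (2008) implies the following. For at most $I$ vectors $w_s\in[-2,2]^I$ and independent random signs $\sigma_s$,
\[
\E\max_{|E|\le\bar r}\Big\|\sum_s\sigma_sw_{s,E}w_{s,E}^\top\Big\|_\op
\lesssim\sqrt{\bar r}\,L^2\max_{|E|\le\bar r}\Big\|\sum_sw_{s,E}w_{s,E}^\top\Big\|_\op^{1/2}.
\]
Let $\Theta_a$ be the maximum, over $|E|\le\bar r$, of the norm of the sum of $X_{n,E}X_{n,E}^\top$ over the visits of one half in bin $a$. Symmetrization gives $\E\Theta_a\lesssim NM/J+(\bar rL^4\,\E\Theta_a)^{1/2}$, so $\E\Theta_a\lesssim NM/J+\bar rL^4$. Now $\Theta_a$ is a supremum of sums of independent terms in $[0,4\bar r]$. Talagrand's inequality (Massart, 2000) therefore gives $\Theta_a\lesssim\E\Theta_a+\bar ru$ with probability at least $1-e^{-u}$. Since $\|P\|_\op\lesssim1$ and $J\le I$, we obtain \eqref{e:theta}.

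The linear terms have conditional variance at most a constant times $J\Theta\|x_P\|^2/(NM)^2$. For the bilinear term, the matrix $H$ in \eqref{e:chaos} satisfies
\[
\|H\|_\op\lesssim\frac{J\Theta}{(NM)^2},\qquad
\|H\|_{\mathsf F}^2\lesssim\frac{J^2}{(NM)^4}\sum_a\operatorname{tr}\big(S_a^{(1)}S_a^{(2)}\big).
\]
Condition on the times in the first half. The last sum is then a sum of independent terms $p_n^\top S_a^{(1)}p_n$, one for each visit in the second half, where $a$ is the bin of that visit. Each term lies between $0$ and a constant times $\bar r\max_a\|S_a^{(1)}\|_\op$. The mean of the sum is exactly
\[
\frac{M^2}{4J}\operatorname{tr}\Big\{\Big(\sum_np_np_n^\top\Big)^2\Big\}\lesssim\frac{k(NM)^2}J .
\]
By the Chernoff bound, the sum is at most a constant times $k(NM)^2/J+\Theta^2u$ with probability at least $1-e^{-u}$. So with probability at least $1-3e^{-u}$ the bilinear term is at most a constant times
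\[
\frac{\sqrt{Jku}}{NM}+\frac{J\Theta u}{(NM)^2}.
\]

Take $u=k(2L+v)$, sum over $P$, and use \eqref{e:theta} with the Cauchy--Schwarz inequality. This gives
\[
L\|\Xi_1\|_{(L)}^2+L\|\Xi_2\|_{(L)}^2+\|\Xi_3\|_{(L)}\lesssim y+\frac{L}{NM}+y^2\bar rL^4\lesssim\rho_* .
\]
As in Step 5, \eqref{e:key} follows with $\eta_0\lesssim\rho_*$. Lemmas \ref{l:search}--\ref{l:approx} then give \eqref{e:hamming}.

For the converse, use the coefficients of Appendix~\ref{s:fano} with responses in $\{-1,1\}$. In the first case let all responses of subject $n$ equal one random sign with mean $X_{ni}\sqrt\rho$. The divergence is at most $4N\rho$. In the second case let the responses be independent given the times, with means $\mu_s$. In each bin, one plus the $\chi^2$ divergence of the sign mixture is $\frac12\prod_s(1+\mu_s^2)+\frac12\prod_s(1-\mu_s^2)\le\cosh|\mu|^2$. So the bound \eqref{e:cosh} still holds, and the rest of the calculation is unchanged. \qed

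\section{Proofs for Section \ref{s:dense}}

Let $\xi$ be a centered Gaussian element of a Hilbert space with covariance $\Gamma$. Lemma 1 of Laurent and Massart (2000), extended to infinite dimensions by taking limits, gives
\begin{equation}\label{e:lm}
\mathbb P\big\{\big|\|\xi\|^2-\operatorname{tr}\Gamma\big|>2\|\Gamma\|_{\mathsf F}\sqrt u+2\|\Gamma\|_\op u\big\}\le2e^{-u},
\end{equation}
and each of the two tails has probability at most $e^{-u}$.

\subsection{Proof of Theorem \ref{t:dense}}

Take $c=c'=\bX^\top Y/N$, $B=\beta^\star$ and $\omega=d\|\Lambda\|_1/N$ in Lemma~\ref{l:algebra}. Then $P^\top c=P^\top GB+\xi$, where $\xi$ is centered Gaussian with covariance $(P^\top GP)\otimes\mathcal C/N$. This covariance has trace exactly $\omega n_l$. Its Hilbert--Schmidt norm is at most $\kappa^2\sqrt{kd}\|\Lambda\|_2/N$, and its operator norm is at most $\kappa^2\|\Lambda\|_\infty/N$.

Apply \eqref{e:lm} to $\xi$, and the normal tail bound to $\ip{P^\top GB}{\xi}$, both with $u=4kL$. Summing over $P$, we find that outside an event of probability $17I^{-3}$ the left side of \eqref{e:key} is always at most a constant times
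\[
k\rho_{\mathsf F}+\sqrt{bk\|\Lambda\|_\infty L/N}.
\]
Hence $F^\omega$ satisfies \eqref{e:r1}--\eqref{e:r3} with $K=2\kappa^3$ and $\eta\asymp\rho_{\mathsf F}$.

The criterion $F^\omega$ involves the unknown trace, so we transfer these bounds to $F$. Put
\[
\Psi(T)=\frac{\mathrm{RSS}(T)-(N-d|T|)\|\Lambda\|_1}{N},\qquad a_s=\frac N{N-ds}.
\]
Then $\Psi+F^\omega$ is constant, and $F(T)=-\|\Lambda\|_1-a_{|T|}\Psi(T)$. Enlarging $\eta$ by a constant factor, \eqref{e:lm} gives $|\Psi(S_0)|\le\eta\sqrt{N/d}$ outside an event of probability $2I^{-3}$. By \eqref{e:r3} we then have $|\Psi(T)|\le Kb+\eta k+\eta\sqrt{N/d}$.

Restrict to $|T|\le17(3K)^2I_0+1$. For $C_0$ large, in this range, $1\le a_s\le2$, $0\le a_{s+1}-a_s\le4d/N$ and $kd\le N/(8K^2)$. With $s=|T|$,
\begin{align*}
F(T\cup i)-F(T)&=a_{s+1}\{F^\omega(T\cup i)-F^\omega(T)\}-(a_{s+1}-a_s)\Psi(T),\\
F(T)-F(T\setminus i)&=a_{s-1}\{F^\omega(T)-F^\omega(T\setminus i)\}-(a_s-a_{s-1})\Psi(T),\\
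F(T)-F(S_0)&=a_s\{F^\omega(T)-F^\omega(S_0)\}-(a_s-a_{I_0})\Psi(S_0).
\end{align*}
Summed over $U$ or $V$, the last terms in the first two lines are at most $(4kd/N)|\Psi(T)|\le b/(2K)+5\eta k$ in absolute value. The last term in the third line is at most $4\eta k$ in absolute value. So $F$ is $(3K,7\eta)$-regular, and Lemma~\ref{l:search} gives (a).

For (b), use the reduction in Appendix~\ref{s:fano}. Let $v_j$ be orthonormal eigenvectors of $\mathcal C$, and let $f_1,\dots,f_d$ be orthonormal eigenvectors of $G_{ii}$. The choice $\beta_i^\star=\sqrt\rho\,f_1\otimes v_1$ has divergence at most $\kappa N\rho/(2\|\Lambda\|_\infty)$. The choice
\[
\beta_i^\star=\sqrt{\rho/d}\,\sum_{a,j}\sigma_{aj}\frac{\Lambda_j}{\|\Lambda\|_2}\,f_a\otimes v_j,
\]
with independent random signs, has squared norm $\rho$. Its terms affect independent coordinates of the data. So by \eqref{e:cosh} its divergence is at most
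\[
\frac12\sum_{a,j}\Big(\frac{\kappa N\rho\Lambda_j}{d\|\Lambda\|_2^2}\Big)^2=\frac{\kappa^2N^2\rho^2}{2d\|\Lambda\|_2^2}.
\]
If $\rho\le c\rho_{\mathsf F}$ with $c$ small, one of the two bounds is at most $L/4$. \qed

\subsection{Proof of Theorem \ref{t:lasso}}

Put $\nu^2=\|\Lambda\|_1/N$, fix a unit vector $e\in\cH$, and take $\beta_1^\star=-\frac23\nu e$ and $\beta_2^\star=80\nu e$. Let $\xi=\bX^\top\varepsilon/N$. The elements $\xi_1-\xi_2/2$ and $\xi_2-\xi_1/2$ have covariance $3\mathcal C/(4N)$. Apply \eqref{e:lm} with $u=c\|\Lambda\|_1/\|\Lambda\|_\infty$, using $\|\Lambda\|_2^2\le\|\Lambda\|_1\|\Lambda\|_\infty$. With the stated probability,
\[
\|\xi_3\|\ge0.99\nu,\qquad\|\xi_1-\xi_2/2\|\le0.88\nu,\qquad\|\xi_2-\xi_1/2\|\le0.88\nu .
\]

Suppose that a solution $\widehat\beta$ has support $\{1,2\}$. Put $\mu=\lambda/N$ and $w_i=\widehat\beta_i/\|\widehat\beta_i\|$. The optimality condition for predictor $3$ gives $\mu\ge\|\xi_3\|\ge0.99\nu$. Those for predictors $1$ and $2$ give
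\begin{align*}
\tfrac34\widehat\beta_1+\mu w_1&=(\xi_1-\xi_2/2)+(\mu w_2-\nu e)/2,\\
\tfrac34(\widehat\beta_2-\beta_2^\star)&=(\xi_2-\xi_1/2)-\mu(w_2-w_1/2).
\end{align*}
The left side of the first equation has norm greater than $\mu$. We show that its right side has norm at most $\mu$.

If $\mu\ge3\nu$, that norm is at most $1.38\nu+\mu/2\le\mu$. If $\mu<3\nu$, the second equation gives $\|\widehat\beta_2-\beta_2^\star\|\le7.2\nu$, so $\|w_2-e\|\le0.18$. Since $|\mu-\nu|\le\mu-0.98\nu$, the norm is then at most
\[
0.88\nu+\tfrac12(\mu-0.98\nu)+0.09\nu=\mu/2+0.48\nu\le\mu .
\]
In both cases we have a contradiction. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arias-Castro, E., Pelletier, B. and Saligrama, V. (2018). Remember the curse of dimensionality: the case of goodness-of-fit testing in arbitrary dimension. \emph{J. Nonparametr. Stat.} 30.
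\item Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44.
\item Barber, R. F., Reimherr, M. and Schill, T. (2016). The function-on-scalar LASSO with applications to longitudinal GWAS. arXiv:1610.07403.
\item Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives. \emph{Sankhy\=a A} 50.
\item Brillinger, D. R. (1983). A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}.
\item Butucea, C. and Stepanova, N. (2017). Adaptive variable selection in nonparametric sparse additive models. \emph{Electron. J. Stat.} 11.
\item Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. \emph{Ann. Statist.} 39.
\item Comminges, L. and Dalalyan, A. S. (2012). Tight conditions for consistency of variable selection in the context of high dimensionality. \emph{Ann. Statist.} 40.
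\item Das, A. and Kempe, D. (2011). Submodular meets spectral. \emph{Proc. ICML}.
\item Fan, Z. and Reimherr, M. (2017). High-dimensional adaptive function-on-scalar regression. \emph{Econom. Stat.} 1.
\item Gupta, N. and Sriperumbudur, B. K. (2026). Minimax optimal estimation of mean and covariance functions with spectral regularization. arXiv:2603.18311.
\item Ingster, Y. and Stepanova, N. (2014). Adaptive variable selection in nonparametric sparse regression. \emph{J. Math. Sci.} 199.
\item Ingster, Y. and Suslina, I. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Klopp, O. and Pensky, M. (2015). Sparse high-dimensional varying coefficient model: nonasymptotic minimax study. \emph{Ann. Statist.} 43.
\item Kolar, M., Lafferty, J. and Wasserman, L. (2011). Union support recovery in multi-task learning. \emph{J. Mach. Learn. Res.} 12.
\item Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28.
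\item Law, M. and Ritov, Y. (2021). High-dimensional varying coefficient models with functional random effects. arXiv:2110.06426.
\item Lounici, K., Pontil, M., van de Geer, S. and Tsybakov, A. B. (2011). Oracle inequalities and optimal inference under group sparsity. \emph{Ann. Statist.} 39.
\item Massart, P. (2000). About the constants in Talagrand's concentration inequalities for empirical processes. \emph{Ann. Probab.} 28.
\item Obozinski, G., Wainwright, M. J. and Jordan, M. I. (2011). Support union recovery in high-dimensional multivariate regression. \emph{Ann. Statist.} 39.
\item Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61.
\item Wahl, M. (2014). Variable selection in high-dimensional additive models based on norms of projections. arXiv preprint.
\item Wainwright, M. J. (2009). Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. \emph{IEEE Trans. Inform. Theory} 55.
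\item Wei, F., Huang, J. and Li, H. (2011). Variable selection and estimation in high-dimensional varying-coefficient models. \emph{Statist. Sinica} 21.
\item Yan, S. and Yao, F. (2026). Functional linear regression from sparse to dense designs: a pooling-ridge method and minimax optimality. arXiv:2608.25468.
\item Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the Lasso selection in high-dimensional linear regression. \emph{Ann. Statist.} 36.
\item Zhang, T. (2011). Adaptive forward-backward greedy algorithm for learning sparse representations. \emph{IEEE Trans. Inform. Theory} 57.
\item Zhang, X. and Wang, J.-L. (2016). From sparse to dense functional data and beyond. \emph{Ann. Statist.} 44.
\end{list}

\end{document}
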